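\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\an{\mathrm{an}}
\def\con{\mathrm{con}}
\def\fp{\frac{1}{p}}
\def\Gcon{\Gamma_{\con}}
\def\Gancon{\Gamma_{\an,\con}}
\def\Oan{\Omega_{\an}}
\def\Man{M_{\an}}
\def\be{\mathbf{e}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Semistability of overconvergent $F$-crystals without matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Kedlaya's theorem that an overconvergent $F$-crystal
over $k((t))$ is semistable precisely when it is constant over the Robba ring.
In place of a factorization theorem for invertible matrices, we use one
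geometric series to show that the obvious candidate for a model over the power
series ring is a model.
\end{abstract}

\section{Introduction}

An overconvergent $F$-crystal over $k((t))$ can be well behaved at $t=0$ in two
senses. It can be semistable, meaning that it extends to a crystal over a lift
$\Omega$ of $k[[t]]$; or it can become constant over the Robba ring, which in
the presence of a connection is the unipotency condition of Crew \cite{crew}.
Kedlaya \cite[Theorem~4.1]{ked} proved that the two conditions agree. This is
what allows one to read the $p$-adic local monodromy theorem
\cite{andre, ked-mono, mebkhout} as a semistable reduction theorem.

Semistable crystals are constant by an argument of Dwork. The proofs of the
converse known to us all factor an invertible matrix $U$ over the Robba ring as
a matrix invertible on the open unit disc times a bounded invertible matrix,
and most of the effort goes into making the factors invertible. In
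\cite[Sections~4.2--4.3]{ked} this takes a chain of eight statements: one
rescales the variable, performs row reduction and a Birkhoff factorization,
determines the units of the Robba ring, and removes the zeroes of a determinant
one at a time. The later treatment in \cite[Lemma~6.2,
Proposition~6.5]{ked-mono} is more direct, but it must first approximate
$U^{-1}$ by a matrix of Laurent polynomials whose determinant is a unit. Even
in the simplified form of \cite[Lemma~3.3.2]{ked-over}, that approximation is
an induction on the rank involving cofactors, the completion of unimodular
rows, and two iterative eliminations.

Our aim here is to show that none of this control of determinants is needed.
We take as the model the intersection $N$ of the given crystal with the
constant crystal on the disc. A plain truncation of $U^{-1}$, corrected by a
geometric series, shows that $N$ is large enough. The same statement for the
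dual shows that $N$ is finitely generated. Then $N$ is free by Nakayama's
lemma, and Frobenius is invertible on $N[\fp]$ by inspection of exponents
modulo $p$. These steps, Lemma~\ref{lem:clear} and
Proposition~\ref{prop:model}, replace all of \cite[Sections~4.2--4.3]{ked}.
They also produce an integral model, whereas factorization by itself gives
one only over $\Omega[\fp]$.

The individual ingredients have precedents. The geometric series is the
classical device for splitting a matrix near the identity, going back to
Birkhoff \cite{birkhoff}; compare \cite[Lemma~4.4]{ked}. The argument closest
to Lemma~\ref{lem:clear} is in \cite[Section~4]{ked-curve}, where $U^{-1}$ is
also approximated naively, but the determinant of the approximation is then
inverted by shrinking a curve. Intersections like $N$ appear in the work of
Kisin \cite[Section~1.3]{kisin}, where their finiteness is deduced from the
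factorization theorem. Sorting exponents modulo $p$ is the idea behind Dwork's
operator $\psi$. What we believe to be new is the use of the dual and of
Frobenius to dispense with the factorization.

\section{Rings of Laurent series}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$\calO$ be a finite totally ramified extension of the Witt ring of $k$, with
uniformizer $\pi$ and an automorphism $\sigma$ lifting the $p$-th power map.
Put $E = \calO[\fp]$, with $|p| = p^{-1}$.

For $0<\rho<1$, let $L_\rho$ be the ring of series
$x = \sum_{i \in \ZZ} x_i t^i$ over $E$ with $|x_i|\rho^i \to 0$ as
$i \to \pm\infty$. It is complete for the submultiplicative norm
$|x|_\rho = \max_i |x_i|\rho^i$. We write $x = [x]_- + [x]_+$, where $[x]_-$
collects the terms with $i<0$; neither part has larger norm than $x$. The norm
of a matrix is the largest norm of an entry.

The rings of \cite{ked} that we need are the following.
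\begin{itemize}
\item The Robba ring $\Gancon$ consists of the series lying in $L_\rho$ for
all $\rho<1$ sufficiently close to $1$.
\item Its subring $\Oan$ consists of the elements with no negative powers
of $t$.
\item Its subring $\Gcon$ consists of the elements with coefficients in
$\calO$. This is a discrete valuation ring with uniformizer $\pi$ and residue
field $k((t))$ \cite[Section~2.3]{ked-mono}.
\item Finally, $\Omega = \Gcon \cap \Oan = \calO[[t]]$.
\end{itemize}
An element of $L_\rho$ with only finitely many positive powers of $t$ lies in
$\Gcon[\fp]$, because $|x_i|\rho^i$ can only decrease as $\rho$ increases to
$1$ when $i \leq 0$.

All four rings carry the \emph{standard} Frobenius
$x^\sigma = \sum_i x_i^\sigma t^{pi}$ and the derivation
$\theta = t\frac{d}{dt}$. Grouping exponents by their classes modulo $p$, we
can write any $x \in \Gcon[\fp]$ as
\begin{equation} \label{eq:sort}
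x = \sum_{j=0}^{p-1} t^j y_j^\sigma \qquad (y_j \in \Gcon[\tfrac{1}{p}]).
\end{equation}

\begin{lemma} \label{lem:rigid}
A finite dimensional $E$-subspace of $\Gancon$ stable under $\sigma$ is
contained in $E$.
\end{lemma}
\begin{proof}
For $x \notin E$, let $m(x)$ be the least $m>0$ such that $t^m$ or $t^{-m}$
occurs in $x$. Then $m(x^{\sigma^j}) = p^j m(x)$, so the series
$x^{\sigma^j}$ are linearly independent.
\end{proof}

\section{Crystals and constant bases}

\subsection{Definitions}

Let $R$ be one of the four rings above. An \emph{$F$-crystal} over $R$ is a
finite free $R$-module with a $\sigma$-linear endomorphism $F$ whose matrix is
invertible over $R[\fp]$. An \emph{isogeny} is a morphism that becomes an
isomorphism over $R[\fp]$. For $M$ over $\Gcon$, we put
$\Man = M \otimes_{\Gcon} \Gancon$. By an \emph{extension of scalars} we mean
the replacement of $\calO$ by a finite extension $\calO'$ to which $\sigma$
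extends; we then put $E' = \calO'[\fp]$.

Following \cite[Section~3]{ked}, we call $M$ \emph{semistable} if it is
isogenous to $N \otimes_\Omega \Gcon$ for some $F$-crystal $N$ over $\Omega$.
(There, as here, this notion is defined for $F$-crystals only when $\sigma$ is
standard.) We call $\Man$ \emph{constant} if after an extension of scalars it
has a basis on which $F$ acts by a diagonal matrix over $\calO'$.

An \emph{$(F,\nabla)$-crystal} is an $F$-crystal with an additive map $\nabla$
satisfying $\nabla(a\bv) = \theta(a)\bv + a\nabla\bv$ and
$\nabla F = pF\nabla$. Over $\Gancon$, it is \emph{unipotent} if after an
extension of scalars it has a basis on which $\nabla$ is strictly upper
triangular, and $F$ is upper triangular with diagonal entries in $\calO'$.

A finite extension $k((u))$ of $k((t))$ gives rise to finite extensions of
$\Gcon$ and $\Gancon$, which are rings of the same kind in the variable $u$.
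The Frobenius structure of an $(F,\nabla)$-crystal can be transferred from any
Frobenius lift to any other, keeping the connection
\cite[Theorem~3.4.10]{tsuzuki}. An $(F,\nabla)$-crystal over $\Gcon$, for any
Frobenius lift, is \emph{potentially semistable} if after such a finite
extension, and transfer to a standard Frobenius $u \mapsto u^p$, it is
isogenous to the base change of an $(F,\nabla)$-crystal over $\calO[[u]]$.
Constancy and unipotency over a finite extension will likewise refer to a
standard Frobenius. Thus only standard operators occur in our proofs.

\subsection{Constant bases}

Call a basis of $\Man$ a \emph{constant basis} if $F$ acts on it by a matrix
$D \in \GL_n(E)$. The Dieudonn\'e--Manin classification
\cite[Section~14.6]{ked-book} states that for any such $D$, after an extension
of scalars, $C^{-1}DC^\sigma$ is diagonal for some $C \in \GL_n(E')$. If $D$ is
integral, then the iterates of $x \mapsto Dx^\sigma$ are bounded, so the
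diagonal matrix is integral too.

The definition of constancy permits an extension of scalars, while that of
semistability does not. The following routine lemma takes care of this
discrepancy, which is left implicit in \cite{ked}.

\begin{lemma} \label{lem:scalars}
If $\Man$ has a constant basis after an extension of scalars, then it already
has one.
\end{lemma}
\begin{proof}
Let $H'$ be the $E'$-span of a constant basis of $\Man \otimes_E E'$, with
Frobenius matrix $D$. Let $H \subseteq \Man$ be the sum of the spaces
$(1 \otimes \lambda)(H')$, over all $E$-linear maps $\lambda: E' \to E$. Then
$H$ is finite dimensional and $H' \subseteq H \otimes_E E'$. Moreover, $H$ is
stable under $F$, since
$F \circ (1 \otimes \lambda) = (1 \otimes \sigma\lambda\sigma^{-1}) \circ F$.

If $\bv \in H$ has coordinate vector $x$ in the constant basis, then $F\bv$ has
coordinate vector $Dx^\sigma$. As $D$ is invertible, the coordinates of all
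elements of $H$ span a finite dimensional $E'$-space stable under $\sigma$. By
Lemma~\ref{lem:rigid} they lie in $E'$, so $H \otimes_E E' = H'$. Any basis of
$H$ is therefore a constant basis of $\Man$.
\end{proof}

\section{Semistability and constancy}

We now prove Theorem~4.1 and Corollary~4.2 of \cite{ked}, in the following
form.

\begin{theorem} \label{thm:main}
An $F$-crystal $M$ over $\Gcon$ is semistable if and only if $\Man$ is
constant. In that case $M$ is isomorphic, and not just isogenous, to the base
change of an $F$-crystal over $\Omega$.
\end{theorem}

\begin{cor} \label{cor:main}
For an $(F,\nabla)$-crystal over $\Gcon$, the following are equivalent: it is
potentially semistable; it is constant as an $F$-crystal over some finite
extension of $\Gancon$; it is unipotent over some finite extension of
$\Gancon$.
\end{cor}

\subsection{Semistable crystals are constant}

This direction is Dwork's trick (compare \cite[Lemma~6.2]{dejong} and
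\cite[Lemma~4.3]{ked}); we include the usual limit argument.

\begin{lemma} \label{lem:dwork}
Let $A$ be an $n \times n$ matrix over $\Omega$ which is invertible over
$\Omega[\fp]$, and let $D$ be its constant term. Then $S^{-1}AS^\sigma = D$ for
some $S \in \GL_n(\Oan)$.
\end{lemma}
\begin{proof}
Put $A_j = AA^\sigma \cdots A^{\sigma^{j-1}}$, let $D_j$ be its constant term,
and put $S_j = A_jD_j^{-1}$. Then $AS_j^\sigma = S_{j+1}D$, and
\[
S_{j+1} - S_j = A_j (A-D)^{\sigma^j} D_{j+1}^{-1}, \qquad
S_{j+1}^{-1} - S_j^{-1} = D_j (D-A)^{\sigma^j} A_{j+1}^{-1}.
\]
Choose $\ell$ with $p^\ell A^{-1}$ integral. Since $t$ divides $A-D$, both
differences have $|\cdot|_\rho$ at most $p^{\ell(j+1)}\rho^{p^j}$, which tends
to $0$ for every $\rho<1$. So $S_j$ and $S_j^{-1}$ converge to mutually inverse
matrices $S$ and $S^{-1}$ over $\Oan$, and $AS^\sigma = SD$.
\end{proof}

If $M$ is semistable, the lemma gives a constant basis of $\Man$ with integral
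Frobenius matrix. Hence $\Man$ is constant by the Dieudonn\'e--Manin
classification.

\subsection{Clearing negative powers}

The converse needs just one analytic fact, which involves no Frobenius.

\begin{lemma} \label{lem:clear}
For any $U \in \GL_n(\Gancon)$, there is an $n \times n$ matrix $W$ over
$\Gcon$ with $\det W \neq 0$ such that $UW$ has entries in $\Oan$.
\end{lemma}
\begin{proof}
Choose $\rho<1$ such that $U$ and $U^{-1}$ have entries in $L_\rho$.
Truncating $U^{-1}$, we get a matrix $B$ over $E[t,t^{-1}]$ such that
$X = 1 - UB$ has $|X|_\rho < 1$. The series
\[
Y = 1 + [X]_- + [X[X]_-]_- + \cdots
\]
converges over $L_\rho$, with $|Y|_\rho \leq 1$ and $Y = 1 + [XY]_-$. Hence
\begin{equation} \label{eq:clear}
UBY = Y - XY = 1 - [XY]_+.
\end{equation}
The right side has no negative powers of $t$, and its determinant is nonzero
because $|XY|_\rho<1$. Since $Y$ has no positive powers of $t$, the entries of
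$BY$ lie in $\Gcon[\fp]$. Take $W = p^m BY$ with $m$ large.
\end{proof}

We have no control over the zeroes of $\det W$. This will do no harm, since we
will not use $W$ as a change of basis.

\subsection{The model over $\Omega$}

If $\Man$ is constant, it has a constant basis by Lemma~\ref{lem:scalars}. So
the next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{prop} \label{prop:model}
Let $M$ be an $F$-crystal over $\Gcon$, and let $P$ be the $\Oan$-span of a
constant basis of $\Man$. Then $N = M \cap P$ is an $F$-crystal over $\Omega$,
and the map $N \otimes_\Omega \Gcon \to M$ is an isomorphism.
\end{prop}
\begin{proof}
Identify $M$ with $\Gcon^n$, and let $U \in \GL_n(\Gancon)$ be the matrix such
that $U\bv$ is the coordinate vector of $\bv$ in the constant basis. Then
\[
N = \{\bv \in \Gcon^n : U\bv \in \Oan^n\}, \qquad
U(F\bv) = D(U\bv)^\sigma
\]
with $D \in \GL_n(E)$. In particular, $N$ is an $\Omega$-module stable under
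$F$.

\emph{$N$ is finitely generated.} Apply Lemma~\ref{lem:clear} to the transpose
of $U^{-1}$, and transpose back. This gives $W'$ over $\Gcon$, with
$\det W' \neq 0$, such that $W'U^{-1}$ has entries in $\Oan$. For $\bv \in N$,
\[
W'\bv = (W'U^{-1})(U\bv) \in \Gcon^n \cap \Oan^n = \Omega^n.
\]
So $N$ embeds into $\Omega^n$, and $\Omega$ is noetherian.

\emph{$N$ is free on a basis of $M$.} Since $\pi P = P$, we have
$N \cap \pi M = \pi N$. Thus $N/\pi N$ is a finitely generated
$k[[t]]$-submodule of $M/\pi M = k((t))^n$. It is therefore free, and a basis
of it is linearly independent over $k((t))$. Lift such a basis to
$\bw_1, \dots, \bw_r \in N$. By Nakayama's lemma, these generate $N$ and form
part of a basis of $M$. By Lemma~\ref{lem:clear}, $N$ contains $n$ vectors
linearly independent over $\Gcon$, namely the columns of $W$. Hence $r=n$.

\emph{The matrix of $F$ on $N$ is invertible over $\Omega[\fp]$.} Let
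$\bv \in N$. Since $M$ is an $F$-crystal, (\ref{eq:sort}) lets us write
$\bv = \sum_{j=0}^{p-1} t^j F\bv_j$ with $\bv_j \in M[\fp]$. Then
\[
D^{-1}U\bv = \sum_{j=0}^{p-1} t^j (U\bv_j)^\sigma.
\]
The left side has no negative powers of $t$. On the right, a term $t^i$ of
$U\bv_j$ contributes only to the exponent $pi+j$. These exponents are distinct,
and are negative when $i<0$. So no $U\bv_j$ has a negative power of $t$, that
is, $\bv_j \in N[\fp]$. Hence $F(N)$ spans $N[\fp]$ over $\Omega[\fp]$.
\end{proof}

\subsection{Connections}

To obtain Corollary~\ref{cor:main}, apply the following proposition after a
finite extension and transfer to a standard Frobenius.

\begin{prop}
For an $(F,\nabla)$-crystal $M$ over $\Gcon$, the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is isogenous to the base change of an $(F,\nabla)$-crystal over
$\Omega$.
\item[(b)] $\Man$ is constant as an $F$-crystal.
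\item[(c)] $\Man$ is unipotent.
\item[(d)] After an extension of scalars, $\nabla$ is strictly upper
triangular on some basis of $\Man$.
\end{enumerate}
\end{prop}
\begin{proof}
On a constant basis, the matrices $D$ of $F$ and $G$ of $\nabla$ satisfy
$GD = pDG^\sigma$. The entries of $G$ thus span a space stable under $\sigma$,
so they are constants by Lemma~\ref{lem:rigid}.

Theorem~\ref{thm:main} shows that (a) implies (b). Given (b), extend scalars to
make $D$ diagonal, with entries $c_i \in \calO'$ ordered so that
$|c_1| \geq \cdots \geq |c_n|$. If $G_{ij} \neq 0$, then
$G_{ij}c_j = pc_iG_{ij}^\sigma$ forces $|c_j| < |c_i|$, so $i<j$. This gives
(c), which plainly implies (d).

Given (d), extend scalars and let $\be_1, \dots, \be_n$ be a basis as in (d).
The derivation $\theta$ is bijective on the space $Z$ of elements of $\Gancon$
with zero constant term, as $|1/i|$ grows at most linearly in $i$. Hence
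$\theta + G_0$ is bijective on $Z^r$ for any constant nilpotent $r \times r$
matrix $G_0$. So for $r = 1, \dots, n-1$ in turn, we can add an element of
$Z\be_1 + \cdots + Z\be_r$ to $\be_{r+1}$ so that $\nabla\be_{r+1}$ becomes a
constant combination of $\be_1, \dots, \be_r$. Now $\nabla$ is nilpotent on
$\bigoplus_i E'\be_i$ and bijective on $\bigoplus_i Z\be_i$. The first space
therefore consists of all vectors killed by a power of $\nabla$, and it is
stable under $F$ because $\nabla F = pF\nabla$.

By Lemma~\ref{lem:scalars}, $\Man$ has a constant basis over the original
scalars. By the first paragraph, $\nabla$ preserves the $\Oan$-span $P$ of this
basis. It then preserves $N = M \cap P$, and Proposition~\ref{prop:model}
gives (a).
\end{proof}

Condition (d) involves neither $F$ nor the choice of variable, so we also
recover the fact that semistability of an $(F,\nabla)$-crystal can be tested
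with any standard Frobenius.

\subsection{A remark on factorization}

The factorization theorem \cite[Corollary~4.11]{ked} has other uses, for
instance in \cite{kisin}. Although nothing above depends on it, we note that it
follows from (\ref{eq:clear}) by a suitable choice of $\rho$. Approximating
elementary factors one at a time is an idea found in
\cite[Corollary~1.4]{ked-quasi}. Here the elementary factors come for free,
from the well-known fact that $L_\rho$ is a field for irrational $\log_p \rho$.

\begin{prop}
Every $U \in \GL_n(\Gancon)$ is the product of a matrix in $\GL_n(\Oan)$ and a
matrix in $\GL_n(\Gcon[\fp])$.
\end{prop}
\begin{proof}
In the proof of Lemma~\ref{lem:clear}, take $\rho \notin p^{\QQ}$. The nonzero
terms of a series then have distinct norms, so each nonzero element of $L_\rho$
is a monomial times $1+y$ with $|y|_\rho<1$. In particular, $L_\rho$ is a
field. By Gaussian elimination, $U^{-1} = T_1 \cdots T_m \Delta$, where
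$\Delta$ is diagonal and each $T_i$ differs from the identity in one
off-diagonal entry. Replace the entries of $\Delta$ by their dominant
monomials, and truncate the $T_i$ far enough out. The resulting product $B$
lies in $\GL_n(E[t,t^{-1}])$ and satisfies $|1-UB|_\rho<1$.

With this $B$, form $Y = 1 + [XY]_-$ and $V = UBY = 1 - [XY]_+$ as before.
Their inverses are given by geometric series, so $Y^{-1}$ has no positive
powers of $t$ and $V^{-1}$ has no negative powers. Hence
$BY \in \GL_n(\Gcon[\fp])$, and then $V \in \GL_n(\Oan)$. The required
factorization is $U = V(BY)^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andre}
Y. Andr\'e, Filtrations de type Hasse-Arf et monodromie $p$-adique,
\textit{Invent. Math.} \textbf{148} (2002), 285--317.

\bibitem{birkhoff}
G.D. Birkhoff, A theorem on matrices of analytic functions,
\textit{Math. Ann.} \textbf{74} (1913), 122--133.

\bibitem{crew}
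R. Crew, Finiteness theorems for the cohomology of an overconvergent isocrystal
on a curve, \textit{Ann. Sci. \'Ec. Norm. Sup.} \textbf{31} (1998), 717--763.

\bibitem{dejong}
A.J. de Jong, Homomorphisms of Barsotti-Tate groups and crystals in positive
characteristic, \textit{Invent. Math.} \textbf{134} (1998), 301--333.

\bibitem{ked}
K.S. Kedlaya, Unipotency and semistability of overconvergent $F$-crystals,
arXiv:math/0102173.

\bibitem{ked-quasi}
K.S. Kedlaya, Quasi-unipotence of overconvergent $F$-crystals,
arXiv:math/0106193.

\bibitem{ked-curve}
K.S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals on a
curve, \textit{Math. Res. Lett.} \textbf{10} (2003), 151--159;
arXiv:math/0202247.

\bibitem{ked-mono}
K.S. Kedlaya, A $p$-adic local monodromy theorem, \textit{Ann. of Math.}
\textbf{160} (2004), 93--184; arXiv:math/0110124.

\bibitem{ked-over}
K.S. Kedlaya, Local monodromy of $p$-adic differential equations: an overview,
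\textit{Int. J. Number Theory} \textbf{1} (2005), 109--154; arXiv:math/0501361.

\bibitem{ked-book}
K.S. Kedlaya, \textit{$p$-adic Differential Equations}, Cambridge Studies in
Advanced Mathematics 125, Cambridge University Press, 2010.

\bibitem{kisin}
M. Kisin, Crystalline representations and $F$-crystals, in \textit{Algebraic
Geometry and Number Theory}, Progr. Math. 253, Birkh\"auser, 2006, 459--496.

\bibitem{mebkhout}
Z. Mebkhout, Analogue $p$-adique du th\'eor\`eme de Turrittin et le
th\'eor\`eme de la monodromie $p$-adique, \textit{Invent. Math.} \textbf{148}
(2002), 319--351.

\bibitem{tsuzuki}
N. Tsuzuki, Slope filtration of quasi-unipotent overconvergent $F$-isocrystals,
\textit{Ann. Inst. Fourier} \textbf{48} (1998), 379--412.

\end{thebibliography}

\end{document}
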